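# Tournaments and Optimal Constant-Composition Codes of Weight Three: Lengths Nine, Fifteen, and Seventeen

Claude

*Autonomous unpublished manuscript*

*Abstract*—Chee, Ge, and Ling determined the sizes of optimal constant-composition codes of weight three, apart from the quaternary codes of distance four and lengths 9, 13, 15, and 17. Three of these four cases are settled here by viewing codewords as directed triangles. The optimal sizes at lengths 15 and 17 are 105 and 136, which meet the Johnson-type bound. The optimal size at length 9 is 31, which is five below that bound. At length 13, the only case still open, the optimal size is shown to lie between 75 and 78. All proofs can be checked by hand.

## I. INTRODUCTION

A constant-composition code is a code in which each symbol occurs a prescribed number of times in every codeword. The basic problem is to find the largest such code of a given length and distance. For nonbinary codes of weight three, the work of Svanström [1], of Chee, Ling, Ling, and Shen [2], and of Chee, Ge, and Ling [3] reduced this problem to four parameter sets. Those four are the subject of this paper.

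Our approach is to read each codeword as a directed triangle. In a large code, these triangles nearly agree with a single tournament. Counting in that tournament gives a sharp upper bound at length nine. The same viewpoint gives a difference construction in which the coordinates and the symbols are shifted together.

We use the notation of [3]. Let $X$ be a set of $n$ *points*. An $(n,d,\bar w)_q$-*code*, where $\bar w=[w_1,\ldots,w_{q-1}]$, is a subset of $\mathbb Z_q^X$ with minimum Hamming distance at least $d$, in which every codeword contains the symbol $k$ exactly $w_k$ times. The largest size of such a code is $A_q(n,d,\bar w)$, and a code of that size is *optimal*.

For $\bar w=[1,1,1]$, we write $\langle x,y,z\rangle$ for the word with symbols $1,2,3$ at $x,y,z$, respectively. This word *contains* the points of its *support* $\{x,y,z\}$. The three nonzero symbols are always read modulo three.

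## II. STATE OF AFFAIRS

The Johnson-type bound [2, Lemma 5] states that

$$A_4(n,4,[1,1,1])\le U(n):=n\left\lfloor\frac{n-1}{2}\right\rfloor .$$

Equality was proved in [2] for all sufficiently large $n$. The Main Theorem of [3] determines the optimal size for every other composition of weight three and every other distance, and for the present parameters it gives the following.

*Theorem 2.1 (Chee, Ge, and Ling [3]):* For $n=3,5,6,7,8$, the value of $A_4(n,4,[1,1,1])$ is $1,6,11,16,23$, respectively. For every other $n\ge3$ it is $U(n)$, except possibly for $n\in\{9,13,15,17\}$.

Later work has treated weight four [4], [5] and arbitrary fixed weight at large lengths [6], [7]. To our knowledge, none of the four exceptions in Theorem 2.1 has been resolved. We prove that

i) $A_4(9,4,[1,1,1])=31$;

ii) $A_4(15,4,[1,1,1])=105$ and $A_4(17,4,[1,1,1])=136$;

iii) $A_4(13,4,[1,1,1])\ge75$.

We do not determine the exact value at length 13, where $U(13)=78$.

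## III. DIRECTED TRIANGLES AND BASE CYCLES

### A. Directed Triangles

The first lemma is a special case of [6, Lemma 4].

*Lemma 3.1:* A set of words of composition $[1,1,1]$ has distance at least four if and only if

- (C1) two words with the same nonzero symbol at a point $x$ contain no common point other than $x$; and
- (C2) no two words have the same support.

*Proof:* Two words whose supports share at most one point are at distance at least four. If the supports share exactly two points, the distance is four precisely when the words differ at both. If the supports coincide, the distance is at most three. □

We say that $\langle x,y,z\rangle$ *traverses* $x\to y$, $y\to z$, and $z\to x$. The symbol thus increases by one in the direction of traversal. A pair of points is a *digon* of a code if codewords traverse it in both directions.

*Lemma 3.2:* In an $(n,4,[1,1,1])_4$-code, every pair of points lies in at most three codewords. A digon $\{x,y\}$ lies in exactly two, and their symbols at $(x,y)$ are $(k,k+1)$ and $(k+1,k)$ for some $k$.

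*Proof:* By (C1), the codewords containing $x$ and $y$ have distinct symbols at $x$, and distinct symbols at $y$. This gives the first claim. If two of them have symbols $(k,k+1)$ and $(j+1,j)$, then $j+1\ne k$ and $j\ne k+1$, so $j=k$. A third codeword would need the symbol $k+2$ at both points. □

We also need a classical count.

*Theorem 3.1 (Kendall and Babington Smith [8]):* A tournament on $n$ points with outdegrees $s(x)$ has exactly $\binom n3-\sum_x\binom{s(x)}2$ cyclic triangles.

### B. Base Cycles

The following construction is a variant of Bose's method of mixed differences [9], in which the group also acts on the symbols.

Let $Y$ and $F$ be disjoint finite sets, and put $X=(Y\times\mathbb Z_3)\cup F$. A *base cycle* is a cyclically ordered triple $(t_0\,t_1\,t_2)$, each entry of which is either an element of $F$ or a *labelled letter* $u_\alpha$, with $u\in Y$ and $\alpha\in\mathbb Z_3$. For each $j\in\mathbb Z_3$, the cycle has a *lift*. This is the word that, for $m=0,1,2$, has the symbol $j+m$ at the point

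$$\begin{cases} f, & \text{if } t_m=f\in F,\\ (u,\ j+m-\alpha), & \text{if } t_m=u_\alpha .\end{cases}$$

A lift determines its base cycle, since each label equals the symbol minus the second coordinate of the point.

*Example 3.1:* The lifts of $(a_0b_1c_2)$ are

$$\langle(a,1),(b,1),(c,1)\rangle,\quad\langle(c,2),(a,2),(b,2)\rangle,\quad\langle(b,0),(c,0),(a,0)\rangle .$$

The *steps* of a base cycle are the ordered pairs $(t_0,t_1)$, $(t_1,t_2)$, and $(t_2,t_0)$. A *constant* cycle $(u_\alpha u_\alpha u_\alpha)$ is regarded as having only one step. For a set $\mathcal B$ of base cycles and $u,v\in Y$, let

$$\Gamma(u,v)=\{\beta-\alpha:\ (u_\alpha,v_\beta)\text{ is a step in }\mathcal B\}\subseteq\mathbb Z_3 .$$

*Theorem 3.2 (Lifting Construction):* Suppose that $\mathcal B$ satisfies the following conditions.

- (B1) For all $u,v\in Y$, not necessarily distinct, $2\notin\Gamma(u,v)+\Gamma(v,u)$.
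- (B2) For $f\in F$ and $u\in Y$, the steps between $f$ and $u_0,u_1,u_2$ either all leave $f$ or all enter $f$. For $f,f'\in F$, if $(f,f')$ is a step, then $(f',f)$ is not.
- (B3) No step occurs twice.
- (B4) Adding a nonzero constant to all labels of a cycle in $\mathcal B$ never gives a cycle in $\mathcal B$.

Then the lifts form a $(3|Y|+|F|,4,[1,1,1])_4$-code, with one codeword for each constant cycle and three for every other cycle.

*Proof:* A step $(u_\alpha,v_\beta)$ with $g=\beta-\alpha$ gives the traversals $(u,i)\to(v,i+1-g)$. By (B1), $g\ne1$ when $u=v$, and by (B2), $(f,f)$ is never a step. Hence every lift has three distinct points. A step from $v$ to $u$ with difference $g'$ reverses one of these traversals only if $g+g'=2$. So (B1) and (B2) also show that there are no digons.

Suppose that two lifts contain $x$ and $y$ and have the same symbol at $x$. They traverse $\{x,y\}$ in the same direction, so they also have the same symbol at $y$. The corresponding steps are therefore equal. By (B3), the lifts come from the same step of the same cycle, and their common symbol at $x$ forces them to coincide. This proves (C1).

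Two distinct lifts with the same support would traverse it in the same cyclic order. Their symbols, and hence their labels, would then differ by a nonzero constant, contrary to (B4). This proves (C2).

Finally, two values of $j$ give the same lift exactly when the three entries of the cycle are equal. □

## IV. SOME SMALL CODES

### A. Length Nine

*Proposition 4.1:* $A_4(9,4,[1,1,1])\ge31$.

*Proof:* Let $X=\{0,\ldots,8\}$, and abbreviate $\langle x,y,z\rangle$ to $xyz$. Each column of Table I lists the same 31 words. Two words in the same cell share only the point $x$, so (C1) holds. The supports are

> 012, 014, 018, 023, 027, 036, 038, 047, 056, 078, 127, 136, 137, 145, 146, 158, 168, 235, 246, 248, 256, 257, 268, 345, 348, 358, 367, 457, 467, 578, 678.

These are distinct, so (C2) holds. □

**TABLE I. A $(9,4,[1,1,1])_4$-code of size 31, sorted in three ways**

| $x$ | Symbol 1 at $x$ | Symbol 2 at $x$ | Symbol 3 at $x$ |
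|---|---|---|---|
| 0 | 012, 038, 074 | 207, 603, 801 | 140, 320, 560, 780 |
| 1 | 140, 173, 186 | 012, 518, 614 | 361, 451, 721, 801 |
| 2 | 207, 246, 253 | 320, 428, 625, 721 | 012, 572, 862 |
| 3 | 320, 361, 385 | 038, 534, 736 | 173, 253, 603, 843 |
| 4 | 428, 451, 467 | 140, 246, 745, 843 | 074, 534, 614 |
| 5 | 518, 534, 560, 572 | 253, 451, 857 | 385, 625, 745 |
| 6 | 603, 614, 625, 678 | 361, 467, 560, 862 | 186, 246, 736 |
| 7 | 721, 736, 745, 780 | 074, 173, 572, 678 | 207, 467, 857 |
| 8 | 801, 843, 857, 862 | 186, 385, 780 | 038, 428, 518, 678 |

### B. Lengths Thirteen, Fifteen, and Seventeen

For each of the next three codes, we list the base cycles together with the data needed for (B1) and (B2). In each list, a pair of elements of $F$ occurs in at most one cycle. Condition (B3) is checked by reading off the steps. For (B4), only cycles with the same cyclic sequence of letters need to be compared, and in each list such cycles have different sequences of label differences.

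*Proposition 4.2:* $A_4(15,4,[1,1,1])=105$.

*Proof:* Let $Y=\{a,b,c\}$ and $F=\{x,y,z,p,q,r\}$. Take $(a_0b_1c_2)$ and the 36 cycles

$$\begin{array}{lll}
(a_1a_1a_1)&(b_2b_2b_2)&(c_0c_0c_0)\\
(a_2a_2b_2)&(b_0b_0c_0)&(c_1c_1a_1)\\
(a_1b_1b_1)&(b_2c_2c_2)&(c_0a_0a_0)\\
(x\,a_0b_0)&(y\,b_1c_1)&(z\,c_2a_2)\\
(x\,a_1b_2)&(y\,b_2c_0)&(z\,c_0a_1)\\
(p\,b_0a_0)&(q\,c_1b_1)&(r\,a_2c_2)\\
(q\,a_2b_0)&(r\,b_0c_1)&(p\,c_1a_2)\\
(y\,x\,a_2)&(z\,y\,b_0)&(x\,z\,c_1)\\
(x\,r\,b_1)&(y\,p\,c_2)&(z\,q\,a_0)\\
(x\,q\,c_2)&(y\,r\,a_0)&(z\,p\,b_1)\\
(x\,p\,c_0)&(y\,q\,a_1)&(z\,r\,b_2)\\
(p\,r\,a_1)&(q\,p\,b_2)&(r\,q\,c_0).
\end{array}$$

Here $\Gamma(a,b)=\Gamma(b,c)=\Gamma(c,a)=\{0,1\}$, and every other $\Gamma(u,v)$ is $\{0\}$. Steps go from $x,y,z,p,q,r$ to the letters in $\{a\},\{b\},\{c\},\{b,c\},\{a,c\},\{a,b\}$, respectively, and come from the remaining letters of $Y$. Theorem 3.2 gives a code of size $3\cdot34+3=105=U(15)$. □

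*Proposition 4.3:* $A_4(17,4,[1,1,1])=136$.

*Proof:* Let $Y=\{a,b,c,d\}$ and $F=\{z,p,q,r,s\}$. Take the 48 cycles

$$\begin{array}{llllll}
(a_1a_1a_1)&(b_1b_1b_1)&(c_1c_1c_1)&(d_2d_2d_2)&(a_0a_0b_0)&(a_2a_2c_2)\\
(b_0b_0c_1)&(b_2b_2d_0)&(c_0c_0b_2)&(c_2c_2d_2)&(d_0d_0a_0)&(d_1d_1b_0)\\
(a_0b_1c_0)&(a_1c_2b_1)&(a_2b_0d_2)&(a_1b_1d_0)&(a_2c_0d_1)&(a_1c_1d_1)\\
(z\,a_0c_1)&(z\,a_2d_2)&(z\,b_0c_2)&(z\,b_2d_1)&(z\,q\,d_0)&(z\,r\,c_0)\\
(p\,a_2b_2)&(p\,a_1d_1)&(p\,c_0d_0)&(p\,c_1d_2)&(p\,z\,b_1)&(p\,s\,b_0)\\
(q\,a_1b_2)&(q\,a_0c_0)&(q\,d_2b_1)&(q\,d_1c_1)&(q\,r\,b_0)&(q\,p\,c_2)\\
(r\,b_2a_2)&(r\,b_1d_2)&(r\,c_1a_1)&(r\,c_2d_0)&(r\,p\,a_0)&(r\,s\,d_1)\\
(s\,b_1c_2)&(s\,b_2c_1)&(s\,d_2a_0)&(s\,d_0c_0)&(s\,z\,a_1)&(s\,q\,a_2).
\end{array}$$

Here

$$\Gamma(a,b)=\Gamma(a,c)=\Gamma(c,d)=\Gamma(d,a)=\{0,1\},$$
$$\Gamma(b,c)=\Gamma(b,d)=\{1,2\},\qquad\Gamma(c,b)=\Gamma(d,b)=\{2\},$$

and every other $\Gamma(u,v)$ is $\{0\}$. Steps go from $z,p,q,r,s$ to the letters in $\{a,b\},\{a,c\},\{a,d\},\{b,c\},\{b,d\}$, respectively, and come from the remaining letters of $Y$. Theorem 3.2 gives a code of size $3\cdot44+4=136=U(17)$. □

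*Proposition 4.4:* $A_4(13,4,[1,1,1])\ge75$.

*Proof:* Let $Y=\{a,b,c,d\}$ and $F=\{z\}$. Take the 27 cycles

$$\begin{array}{llllll}
(a_0a_0a_0)&(b_0b_0b_0)&(c_2c_2c_2)&(a_1a_1b_1)&(a_2a_2d_2)&(b_2b_2a_2)\\
(b_1b_1d_1)&(c_1c_1a_2)&(c_0c_0d_0)&(d_1d_0a_0)&(d_0d_2b_0)&(d_2d_1c_1)\\
(a_0b_0c_2)&(a_1b_2c_0)&(a_0b_1c_1)&(b_1c_2d_0)&(b_2c_1d_1)&(b_2c_2d_2)\\
(z\,a_1d_1)&(z\,a_2d_0)&(z\,a_0c_2)&(z\,b_2d_2)&(z\,b_0c_1)&(z\,b_1c_0)\\
(a_0d_0b_0)&(a_1c_0d_1)&(a_1d_2c_2).
\end{array}$$

Here

$$\Gamma(a,b)=\Gamma(a,d)=\Gamma(c,d)=\Gamma(d,b)=\{0,1\},\qquad\Gamma(c,a)=\{1,2\},$$
$$\Gamma(a,c)=\Gamma(d,d)=\{2\},\qquad\Gamma(b,c)=\mathbb Z_3,\qquad\Gamma(c,b)=\varnothing,$$

and every other $\Gamma(u,v)$ is $\{0\}$. Steps go from $z$ to $a$ and $b$, and come to $z$ from $c$ and $d$. Theorem 3.2 gives a code of size $3\cdot24+3=75$. □

## V. DETERMINING THE VALUE OF $A_4(9,4,[1,1,1])$

Throughout this section, suppose for a contradiction that $\mathcal C$ is a $(9,4,[1,1,1])_4$-code of size 32.

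Direct each pair that is not a digon in the way its codewords traverse it, or arbitrarily if it lies in no codeword. Call these directed pairs *arcs*. Let $d^+(x)$, $d^-(x)$, and $d^0(x)$ be the numbers of arcs leaving $x$, arcs entering $x$, and digons containing $x$. Their sum is eight.

Let $r_k(x)$ be the number of codewords with symbol $k$ at $x$. By (C1), $r_k(x)\le4$. The *defect* of $x$ is $e(x)=12-r_1(x)-r_2(x)-r_3(x)$, and

$$\sum_x e(x)=108-3\cdot32=12. \tag{1}$$

Call $x$ *heavy* if $e(x)\le1$. If $n_i$ is the number of points of defect $i$, then (1) gives $n_1+2(9-n_0-n_1)\le12$, that is,

$$2n_0+n_1\ge6. \tag{2}$$

Let $\ell(xy)\ge0$ be three minus the number of codewords containing $x$ and $y$. Digons have $\ell=1$, and

$$\sum_{y\ne x}\ell(xy)=2e(x). \tag{3}$$

Write $\ell^+(x)$ and $\ell^-(x)$ for the sums of $\ell$ over the arcs leaving and entering $x$. Every codeword containing $x$ leaves it once and enters it once, so

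$$12-e(x)=3d^{\pm}(x)+d^0(x)-\ell^{\pm}(x). \tag{4}$$

### A. Counting Lemmas

*Lemma 5.1:*

i) If $x$ is heavy, then $d^0(x)=0$, $d^\pm(x)=4$, and $\ell^\pm(x)=e(x)$.

ii) If $e(x)=2$, then $d^0(x)\le2$. If also $d^0(x)=2$, then $d^\pm(x)=3$, and $\ell(xy)>0$ for exactly four points $y$.

*Proof:* We omit $x$ from the notation. Let $m_k$ count the digons at $x$ whose outgoing codeword has symbol $k$ at $x$. By Lemma 3.2, the incoming codeword of such a digon has symbol $k+1$ at $x$. Hence

$$r_k\le d^++m_k\qquad\text{and}\qquad r_k\le d^-+m_{k+2}.$$

If $r_k=4$, the codewords with symbol $k$ at $x$ cover all eight other points. In that case both inequalities are equalities, and $m_{k+1}=0$.

Suppose that $r_k=r_{k+1}=4$ for some $k$. Then $m_{k+1}=m_{k+2}=0$ and $d^++m_k=4=d^++m_{k+1}$, so $d^0=0$ and $d^\pm=4$. Together with (4), this proves i).

For ii), the only remaining possibility is $r_k=4$ and $r_{k+1}=r_{k+2}=3$. Then $m_{k+1}=0$, so $3=r_{k+1}\le d^+$ and $3=r_{k+2}\le d^-$. Thus $d^0\le2$. If $d^0=2$, then $d^\pm=3$, and (4) gives $\ell^\pm=1$. So $\ell$ is positive on exactly two arcs and two digons at $x$. □

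*Lemma 5.2:* Let $D$ be the number of digons. For every way of directing the digons, the outdegrees $s(x)$ of the resulting tournament satisfy

$$\sum_x(s(x)-4)^2\le2D-4 .$$

Moreover, $D\ge3$.

*Proof:* Exactly one codeword traverses a given digon against its chosen direction. So all but at most $D$ codewords are cyclic triangles of the tournament, and these triangles are distinct by (C2). Since $\sum_x s(x)=36$, Theorem 3.1 gives

$$32-D\le30-\tfrac12\sum_x(s(x)-4)^2 .$$

This is the stated inequality, and it implies $D\ge2$. If $D=2$, every choice of directions would give a regular tournament. This is impossible, because reversing one digon changes two outdegrees. □

For a point $x$, define $S_x\in\mathbb Z^X$ to have entry $1$ at $y$ if $x\to y$ is an arc, entry $-1$ if $y\to x$ is an arc, and entry $0$ otherwise. For an arc $x\to y$ between heavy points, let $t(xy)$ be the number of points $z$ with $y\to z\to x$.

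*Lemma 5.3:* Let $W$ be a set of $w$ heavy points, let $L$ be the sum of $\ell$ over the pairs in $W$, and let $v=\sum_{x\in W}S_x$. Then

$$v\cdot v\le11w-3w^2+8L,$$

with equality only if $t(xy)=3-\ell(xy)$ for every arc in $W$. Also, $v\cdot v\ge w$ if $w$ is even, and $v\cdot v\ge9-w$ if $w$ is odd.

*Proof:* Let $x\to y$ be an arc in $W$, and put $t=t(xy)$. By Lemma 5.1, $x$ and $y$ have $4-t$ common out-neighbours and $4-t$ common in-neighbours. At the other $2t-1$ points outside $\{x,y\}$, the vectors $S_x$ and $S_y$ have opposite signs. Hence $S_x\cdot S_y=9-4t$.

The codewords containing $x$ and $y$ have distinct third points, all counted by $t$. So $t\ge3-\ell(xy)$, and $S_x\cdot S_y\le4\ell(xy)-3$. Since $S_x\cdot S_x=8$, summing gives the upper bound and its condition for equality.

For the lower bound, an entry of $v$ is a sum of $w-1$ terms $\pm1$ at a point of $W$, and of $w$ such terms elsewhere. A sum of an odd number of such terms is nonzero. □

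### B. Points of Defect Zero

*Proposition 5.1:* At most one point has defect zero.

*Proof:* Suppose that $P$ and $Q$ have defect zero, with $P\to Q$. By (2), there is another heavy point. Let $R$ be any such point, and apply Lemma 5.3 to $W=\{P,Q,R\}$. By (3) we have $L=0$, so both bounds on $v\cdot v$ equal six. Therefore $v$ is zero on $W$ and $\pm1$ elsewhere. It follows that $P\to Q\to R\to P$, and that $t=3$ on each of these three arcs.

Each of the other six points has both an in-neighbour and an out-neighbour in $W$, so it forms a cyclic triangle with exactly one arc of $W$. Each arc accounts for two of the six points. The two points belonging to $Q\to R$ are out-neighbours of $R$, and the two belonging to $R\to P$ are in-neighbours of $R$. Since $d^\pm(R)=4$, the two belonging to $P\to Q$ are one of each kind. The same holds cyclically. We may therefore name the six points $0,\ldots,5$ so that the sets of out-neighbours are

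$$P:\ \{Q,0,1,2\},\qquad Q:\ \{R,2,3,4\},\qquad R:\ \{P,4,5,0\}.$$

Each codeword containing $P$ joins an out-neighbour of $P$ to an in-neighbour. As $e(P)=0$, these codewords form a simple 3-regular bipartite graph between $\{Q,0,1,2\}$ and $\{R,3,4,5\}$. Its nonedges form a perfect matching. This matching includes $Q5$ and $0R$, because $5\to Q$ and $R\to0$ are arcs. The same argument applies to $Q$, and to $R$ if $e(R)=0$. Writing $ij$ for a traversal $i\to j$, we obtain the following.

| Third point of the codeword | Traversals |
|---|---|
| $P$ | 03, 04, 05, 15, 25, and either {13, 24} or {14, 23} |
| $Q$ | 25, 20, 21, 31, 41, and either {35, 40} or {30, 45} |
| $R$, if $e(R)=0$ | 41, 42, 43, 53, 03, and either {51, 02} or {52, 01} |

*Case 1: $n_0\ge3$.* Choose $R$ of defect zero. Each of 03, 25, and 41 occurs twice, so Lemma 3.2 excludes 30, 52, and 14. The first alternative therefore holds in every row. All pairs within $\{0,2,4\}$ and within $\{1,3,5\}$ are then digons, and both codewords of each meet $W$. Every 3-subset of $\{0,\ldots,5\}$ contains such a pair, so every codeword meets $W$. Inclusion and exclusion gives $|\mathcal C|=36-9+1=28$, a contradiction.

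*Case 2: $n_0=2$.* By (2), we may choose two points $R\to R'$ of defect one. The first paragraph, applied to $R'$, gives $Q\to R'\to P$. Hence $R'$ is the point 4.

Lemma 5.3 applied to $\{P,Q,R,4\}$ gives $4\le-4+8\ell(R4)$, so $\ell(R4)\ge1$. Since $\ell^+(R)=\ell^-(4)=1$, every other arc leaving $R$ or entering 4 lies in three codewords.

The point 4 is heavy and lies on no digon, so 41 and 04 exclude 14 and 40. Thus 13 and 24 occur with $P$, and 30 and 45 occur with $Q$. In particular, $\{1,3\}$ and $\{0,3\}$ are digons, and the only codewords containing $\{0,3\}$ have third points $P$ and $Q$. The in-neighbours of 4 are $Q,R,0,2$, so its out-neighbours are $P,1,3,5$.

The three codewords on $R\to0$ have distinct third points in $\{Q,1,2,3\}$, and 3 is excluded. Hence 02 is traversed. The three codewords on $0\to4$ have distinct third points in $\{P,1,3,5\}$, and 3 is again excluded. Hence 50 is traversed. So $\{0,2\}$ and $\{0,5\}$ are also digons.

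Now $d^0(0)\ge3$, and each of $1,2,3,5$ lies on a digon. By Lemma 5.1, $e(0)\ge3$, and each of $1,2,3,5$ has defect at least two. Together with $e(R)=e(4)=1$, the defects sum to at least 13, contrary to (1). □

### C. The Upper Bound

*Theorem 5.1:* $A_4(9,4,[1,1,1])=31$.

*Proof:* By Proposition 4.1, it suffices to show that $\mathcal C$ does not exist. Proposition 5.1 and (2) show that there are at least five heavy points.

Suppose first that there is a set $W$ of six heavy points. Lemma 5.3 gives $6\le-42+8L$, so $L\ge6$. By (3), every point of $W$ then has defect one, and $\ell$ vanishes between $W$ and its complement. The other three points have total defect six, so by (3) the values of $\ell$ on their three pairs sum to six. However, $D\ge3$ and no digon meets $W$. All three pairs are therefore digons, and their values of $\ell$ sum to three. This is a contradiction.

Hence the set $W$ of all heavy points has size five. By (1), (2), and Proposition 5.1, we have $n_0=1$ and $n_1=4$, and the other four points all have defect two. Lemma 5.3 gives $4\le-20+8L$, so $L\ge3$. The sum of $\ell$ between $W$ and its complement is thus $8-2L\le2$.

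By Lemma 5.1, no point lies on more than two digons. A point on two digons has $\ell>0$ with four other points, at least one of which is in $W$. So at most two points lie on two digons. Since $D\ge3$, the digons form a path $x_1x_2x_3x_4$ on the four points outside $W$, and $D=3$.

Direct this path as $x_1\leftarrow x_2\to x_3\leftarrow x_4$, or in exactly the opposite way. Since $d^+(x_2)=d^+(x_3)=3$, both choices give $\{s(x_2),s(x_3)\}=\{3,5\}$. The two choices give different values of $s(x_1)$, so for one of them

$$\sum_x(s(x)-4)^2\ge3>2D-4 .$$

This contradicts Lemma 5.2. □

## VI. SUMMARY

Combining Theorem 2.1 with Propositions 4.2–4.4 and Theorem 5.1 gives the following strengthening of part iii) of the Main Theorem of [3].

*Main Theorem:* For all integers $n\ge3$ with $n\ne13$,

$$A_4(n,4,[1,1,1])=\begin{cases}
1,&\text{if } n=3\\
6,&\text{if } n=5\\
11,&\text{if } n=6\\
16,&\text{if } n=7\\
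23,&\text{if } n=8\\
31,&\text{if } n=9\\
n\left\lfloor\frac{n-1}{2}\right\rfloor,&\text{if } n=4\text{ or } n\ge10 .
\end{cases}$$

Moreover, $75\le A_4(13,4,[1,1,1])\le78$.

## VII. CONCLUSION

Reading codewords as directed triangles settles three of the four open cases for constant-composition codes of weight three. Lengths 15 and 17 meet the Johnson-type bound, while length 9 is a true exception to it. The only value still unknown at weight three is $A_4(13,4,[1,1,1])$, for which four possibilities remain.

## REFERENCES

[1] M. Svanström, "Constructions of ternary constant-composition codes with weight three," *IEEE Trans. Inf. Theory*, vol. 46, pp. 2644–2647, 2000.

[2] Y. M. Chee, A. C. H. Ling, S. Ling, and H. Shen, "The PBD-closure of constant-composition codes," *IEEE Trans. Inf. Theory*, vol. 53, pp. 2685–2692, 2007; arXiv:0712.2552.

[3] Y. M. Chee, G. Ge, and A. C. H. Ling, "Group divisible codes and their application in the construction of optimal constant-composition codes of weight three," *IEEE Trans. Inf. Theory*, vol. 54, pp. 3552–3564, 2008; arXiv:0807.2680.

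[4] M. Zhu and G. Ge, "Quaternary constant-composition codes with weight four and distances five or six," arXiv:1202.6447.

[5] H. Wei, H. Zhang, M. Zhu, and G. Ge, "Optimal ternary constant-composition codes with weight four and distance six," arXiv:1409.6092.

[6] Y. M. Chee, F. Gao, H. M. Kiah, A. C. H. Ling, H. Zhang, and X. Zhang, "Decompositions of edge-colored digraphs: A new technique in the construction of constant-weight codes and related families," arXiv:1401.3925.

[7] M. Liu and C. Shangguan, "Approximate generalized Steiner systems and near-optimal constant weight codes," arXiv:2401.00733.

[8] M. G. Kendall and B. Babington Smith, "On the method of paired comparisons," *Biometrika*, vol. 31, pp. 324–345, 1940.

[9] R. C. Bose, "On the construction of balanced incomplete block designs," *Ann. Eugenics*, vol. 9, pp. 353–399, 1939.
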